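\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\begin{document}
\title{Exact thresholds for monochromatic domination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1989, Erd\H{o}s, Faudree, Gy\'arf\'as and Schelp asked whether every
$r$-coloring of the edges of $K_n$ contains $t$ vertices that dominate at least
$(1-(1-1/r)^t)n$ vertices in one color, as happens in a random coloring.
We show that, for all but finitely many pairs $(r,t)$, this is true if and only
if $r\le2$ or $r\ge(t-1)(t-1/2)$. We also find the optimal proportion for every
$t$ when $r=q^2+q+1$ and $q\ge49$ is a prime power. Finally, for every $r$ we
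identify the limit of the optimal proportion as $t$ grows, and we characterize
when it is attained.
\end{abstract}

\section{Introduction}
Erd\H{o}s and Hajnal~\cite{EH} asked how much of a two-colored complete graph can
be reached in a single color from a bounded number of vertices. In an edge-colored
complete graph, a set $P$ \emph{$c$-dominates} a vertex $v$ if $v\in P$ or some
edge between $v$ and $P$ has color $c$. Let $f(r,t)$ be the largest real number
such that, for every $n$ and every $r$-coloring of the edges of $K_n$, some set of
at most $t$ vertices $c$-dominates at least $f(r,t)n$ vertices for some color $c$.
Random colorings show that
\begin{equation}\label{eq:random}
f(r,t)\le1-(1-1/r)^t.
\end{equation}
Erd\H{o}s, Faudree, Gy\'arf\'as and Schelp~\cite{EFGS}, and independently
Kostochka (see~\cite{Gy}), proved that they are optimal for two colors.

\begin{theorem}\label{thm:two}
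For every positive integer $t$, we have $f(2,t)=1-2^{-t}$.
\end{theorem}

The authors of~\cite{EFGS} posed the problem of determining $f(r,t)$, and asked in
particular whether equality holds in~\eqref{eq:random} for more colors. They also
gave an example, due to Kierstead, showing that it can fail. Split the vertices
into three equal parts $V_1,V_2,V_3$, and use color $i$ inside $V_i$ and between
$V_i$ and $V_{i+1}$, with indices modulo $3$. This gives $f(r,t)\le2/3$ for all
$r\ge3$ and all $t$.

Most later work concerns three colors. The equality $f(3,t)=2/3$ was proved for
$t\ge22$ by Erd\H{o}s, Faudree, Gould, Gy\'arf\'as, Rousseau and
Schelp~\cite{EFGGRS}, for $t\ge4$ by Kr\'al', Liu, Sereni, Whalen and
Yilma~\cite{KLSWY}, and for $t\ge3$ by Baber and Talbot~\cite{BT}. The last two
proofs use flag algebras and a computer.

Recently, Pach~\cite{Pach} proved that a graph of density $p$ has $t$ vertices
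whose neighborhoods cover a proportion at least $\min\{1-(1-p)^t,\sqrt p\}$ of the
vertices. Applied to the densest color, this gives equality in~\eqref{eq:random}
for $r\ge t^2-t+1$. For smaller $r$, the density of one color is not enough,
because that color may form a clique. We prove that random colorings nevertheless
remain optimal further, and we find the exact point at which they stop.

\begin{theorem}\label{thm:main}
For all but finitely many pairs $(r,t)$ of positive integers,
\[
f(r,t)=1-(1-1/r)^t\quad\text{if and only if}\quad
r\le2\ \text{ or }\ r\ge(t-1)(t-\tfrac12).
\]
\end{theorem}

When $t$ is larger, the relevant colorings generalize that of Kierstead. A
\emph{covering} is a probability distribution on the nonempty subsets of
$[r]=\{1,\dots,r\}$ such that any two sets in its support intersect. The
\emph{load} of a color is the probability that the random set contains it. Let
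$\gamma(r)$ be the least possible maximum load, and call a covering
\emph{optimal} if it attains this value. This parameter is classical in design
theory~\cite{Mills,Fur}. Assign sets to the vertices in the proportions given by a
covering, and give each edge a color shared by its ends. This shows that
$f(r,t)\le\gamma(r)$.

The lines of a projective plane of order $q$ form a covering with $r=q^2+q+1$
colors and all loads equal to $(q+1)/r$. For these values of $r$, we solve the
problem of~\cite{EFGS} for all $t$.

\begin{theorem}\label{thm:plane}
Let $q\ge49$ be an integer and $r=q^2+q+1$. Then $f(r,q+2)\ge(q+1)/r$.
Consequently, if a projective plane of order $q$ exists, then
\[
f(r,t)=\begin{cases}1-(1-1/r)^t&\text{if }t\le q+1,\\
(q+1)/r&\text{if }t\ge q+2.\end{cases}
\]
\end{theorem}

Kr\'al' \emph{et al.}~\cite{KLSWY} asked whether constructions resembling
Kierstead's give the right answer for every number of colors. If all coverings are
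allowed, the answer is as follows.

\begin{theorem}\label{thm:limit}
For every $r$, we have $\lim_{t\to\infty}f(r,t)=\gamma(r)$. Moreover,
$f(r,t)=\gamma(r)$ for some $t$ if and only if, in every optimal covering, all $r$
loads are equal.
\end{theorem}

The condition fails for $r=2$ and holds for $r=3$, which accounts for the contrast
between Theorem~\ref{thm:two} and the results on three colors.

The proofs use no computer. The main idea is that a color class with many edges
must resemble either a random graph or a clique, and that the two kinds fit
together badly. Cliques waste edges when they overlap, and random-like classes
lose density when the degrees left to them are unequal. Section~\ref{sec:tools}
sets up the tools, and Sections~\ref{sec:main}, \ref{sec:plane}
and~\ref{sec:limit} contain the three proofs.

\section{Neighborhoods and Densities}\label{sec:tools}
As in~\cite{KLSWY}, we pass to a blow-up. Given an $r$-coloring of $K_n$, divide
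$V=[0,1)$ into $n$ equal intervals, called \emph{cells}, one for each vertex. A
pair $(u,v)\in V^2$ receives the color of the corresponding edge, or color $1$ if
$u$ and $v$ lie in the same cell. Let $G_c$ be the graph of color $c$ on $V$. We
write $|X|$ for the measure of $X\subseteq V$, and $x_+$ for $\max\{x,0\}$.
Integrals are over $V$ unless indicated otherwise.

Let $G$ be one of the graphs $G_c$. For a finite set $P\subset V$, let $N(P)$ be
the set of points with a neighbor in $P$. It is a union of cells. Let
$\Delta_t(G)$ be the maximum of $|N(P)|$ over sets $P$ of at most $t$ points, and
put
\[
d(v,U)=|N(v)\cap U|,\qquad d^*(U)=\max_{v\in V}d(v,U),\qquad
e(X,U)=\int_Xd(v,U)\,dv.
\]
We abbreviate $d(v)=d(v,V)$ and $e(U)=e(U,U)$. A subscript $c$ refers to $G_c$.
The densities $p_c=e_c(V)$ sum to $1$. To prove that $f(r,t)\ge\alpha$, it is
enough to show that $\Delta_t(G_c)\ge\alpha$ for some $c$.

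Given $b>0$, define $\psi_t(u)=u-b^{1/t}u^{1-1/t}$ for $u\ge b$. This function is
convex, and
\begin{equation}\label{eq:psi}
\psi_t(b)=0,\qquad\psi_t'(u)\ge\frac1t,\qquad
\psi_t(u)\le\frac ut\ln\frac ub\le\frac{u(u-b)}{tb}.
\end{equation}
The case $U=V$, $\lambda=0$ of the next inequality is Pach's theorem~\cite{Pach}.
Like his proof, ours begins with a vertex of maximum degree.

\begin{lemma}\label{lm:greedy}
Let $U\subseteq V$ have measure $u$, and suppose that $|U\setminus N(P)|\ge b>0$
for every set $P$ of at most $t$ points. Then, for every $\lambda\ge0$,
\[
e(U)+\lambda d^*(U)\le\max\{(u+\lambda)\psi_t(u),\ (u-b)(u-b+\lambda)\}.
\]
The first term alone is an upper bound if some number $\tau$ satisfies
$\Delta_2(G)\le\tau$, $\lambda+d^*(U)\le\tau$ and $(t-1)(\tau+\psi_t(u))\le b$.
\end{lemma}
\begin{proof}
We use induction on $t$. Put $d=d^*(U)$, $\delta=\psi_t(u)$ and $a=u-b$, so
$d\le a$. If $d\le\delta$, both assertions follow from $e(U)\le ud$. This covers
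$t=1$. Assume that $t\ge2$ and $d>\delta$.

Choose $v$ such that $W=N(v)\cap U$ has measure $d$, and let $U'=U\setminus W$.
Then
\[
e(U)=e(W,U)+e(W,U')+e(U')\le d^2+d\,d^*(U')+e(U').
\]
The induction hypothesis for $U'$ and $t-1$, with $d$ in place of $\lambda$, gives
\begin{equation}\label{eq:step}
e(U)\le d^2+\max\{u\psi_{t-1}(u-d),\ a(a-d)\}.
\end{equation}
For the second term, we have $d^2+\lambda d+a(a-d)\le a(a+\lambda)$. For the first,
consider the convex function $g(x)=x^2+\lambda x+u\psi_{t-1}(u-x)$ on $[\delta,a]$.
Direct substitution gives $u\psi_{t-1}(u-\delta)=\delta(u-\delta)$. Thus
$g(\delta)=(u+\lambda)\delta$ and $g(a)=a(a+\lambda)$, which proves the first
assertion.

The hypotheses on $\tau$ pass to $U'$, since $d+d^*(U')\le\Delta_2(G)$ and
$\psi_{t-1}(u-d)\le\psi_{t-1}(u-\delta)\le\delta$. Under these hypotheses, the
second term of~\eqref{eq:step} can therefore be omitted. Finally,
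\eqref{eq:psi} gives
$g(d)-g(\delta)\le(d-\delta)\bigl(d+\delta+\lambda-u/(t-1)\bigr)\le0$.
\end{proof}

We record the consequence of Pach's theorem mentioned in the introduction.

\begin{corollary}\label{cor:pach}
If $r\ge t^2-t+1$, then equality holds in~\eqref{eq:random}.
\end{corollary}
\begin{proof}
Take a color with $p_c\ge1/r$. We may assume that $b=1-\Delta_t(G_c)$ is positive,
and then Lemma~\ref{lm:greedy} gives
$\Delta_t(G_c)\ge\min\{1-(1-1/r)^t,r^{-1/2}\}$. We check that the first term is
the minimum; this is clear for $t=1$. With $x=r^{-1/2}$, the claim reads
$t\ln(1+x)+(t-1)\ln(1-x)\ge0$. The left side is concave and vanishes at $0$, so it
suffices to treat $r=t^2-t+1$. In that case,
\[
r\bigl(1-(1-1/r)^t\bigr)\le t-\binom t2\frac1r+\binom t3\frac1{r^2}
\le t-\frac12+\frac{t+1}{6r}\le t-\frac12+\frac3{8t-2}\le\sqrt r.\qedhere
\]
\end{proof}

\subsection{Cores and Their Overlaps}
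In each proof, we select a set $B$ of $h$ colors and a \emph{core}
$S_c\subseteq V$ for each $c\in B$. We then write
\[
s_c=|S_c|,\qquad U_c=V\setminus S_c,\qquad O_c=2e_c(S_c,U_c)+e_c(U_c).
\]
Thus $O_c$ is the measure of the pairs of color $c$ outside $S_c^2$. Let
$A_v=\{c\in B:v\in S_c\}$. Let $k_v$ be the size of $A_v$, and let $\mu(u,v)$ be
the size of $A_u\cap A_v$. We shall use the convex function
$\varphi(x)=x^{3/2}-x^{1/2}$ on $[0,\infty)$.

For $X\subseteq V$ and distinct $c,c'\in B$, put
$y_{cc'}(X)=\int_{X\cap S_c\cap S_{c'}}k_v^{-1/2}\,dv$. Summing over ordered
pairs, and reading $0/0$ as $0$, we have
\begin{equation}\label{eq:y}
\sum_{c\ne c'}y_{cc'}(X)=\int_X\varphi(k_v),\qquad
\sum_{c\ne c'}y_{cc'}(X)^2=\iint_{X^2}\frac{\mu(\mu-1)}{\sqrt{k_uk_v}}.
\end{equation}
The next lemma is a weighted form of the second-moment count behind Fisher's
inequality.

\begin{lemma}\label{lm:overlap}
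If $h\ge1$, then every $X\subseteq V$ satisfies
\[
\sum_{c\in B}e_c(X,V)\le\sum_{c\in B}\bigl(s_c|S_c\cap X|+O_c\bigr)
-\frac1{h^2}\Bigl(\int_X\varphi(k_v)\Bigr)^2.
\]
\end{lemma}
\begin{proof}
A pair $(u,v)\in X^2$ lies in $\mu$ of the squares $S_c^2$ and has only one color.
The sum on the right therefore overcounts it by at least
$(\mu-1)_+\ge\mu(\mu-1)/\sqrt{k_uk_v}$. Now apply~\eqref{eq:y} and the
Cauchy--Schwarz inequality.
\end{proof}

Our constructions color edges independently at random. For a fixed set $P$ and a
color $c$, the events that the vertices outside $P$ are $c$-dominated are then
independent. By Chernoff's bound, for fixed $r$ and $t$ there is a coloring in
which every set of at most $t$ vertices dominates, in every color, its expected
number of vertices up to $o(n)$. So we only compute expectations.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
The threshold is the point at which $1-(1-1/r)^t$ crosses $1/(t-1)$. Indeed, if
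$r=m(m+\frac12)+i$ with $i=O(m)$, then expanding both logarithms gives
\begin{equation}\label{eq:expand}
(m+1)\ln\Bigl(1-\frac1r\Bigr)=\ln\Bigl(1-\frac1m\Bigr)+\frac{i+1/12}{m^3}
+O\Bigl(\frac{|i|+1}{m^4}\Bigr).
\end{equation}
Below the threshold, we can afford to partition the vertices into monochromatic
cliques, and this improves on the random coloring.

\begin{lemma}\label{lm:construction}
If $t$ is sufficiently large and $3\le r<(t-1)(t-\frac12)$, then
$f(r,t)<1-(1-1/r)^t$.
\end{lemma}
\begin{proof}
For bounded $r$, Kierstead's coloring suffices, so assume that $r$ is large. Let
$m$ be the least positive integer with $r<m(m+\frac12)$. Then $t\ge m+1$ and
$r=m^2+O(m)$. Define $x$ and $y$ by
\[
(1-1/m)(1-x)^{m+1}=(1-1/r)^{m+1},\qquad(1-y)^{m-1}=(1-1/r)^m.
\]
We have $x<1/r$, and~\eqref{eq:expand} with $i\le-1/2$ shows that $x>0$. Also,
\[
x=\frac1r+\frac{\ln(1-1/m)}{m+1}+O(m^{-4}),\qquad y=\frac m{(m-1)r}+O(m^{-5}).
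\]
Hence
\[
mx+(r-m)y=\frac m{m-1}-\frac m{(m-1)r}+\frac{m\ln(1-1/m)}{m+1}+O(m^{-3}),
\]
which equals $1+1/(2m^2)+O(m^{-3})$. We can therefore choose positive $x'<x$ and
$y'<y$ with $mx'+(r-m)y'=1$.

Split the vertices into $m$ equal parts and use color $c$ inside the $c$-th part.
Color the remaining edges at random, giving probability $x'$ to each color
$c\le m$ and $y'$ to each other color. Consider $t$ vertices, of which $t_j$ lie
in the $j$-th part. Up to $o(1)$ as $n\to\infty$, the proportion that they leave
undominated in a color $c\le m$ is at least $(1-1/m)(1-x')^t>(1-1/r)^t$. In any
other color, it is
\[
\frac1m\sum_{j=1}^m(1-y')^{t-t_j}\ge(1-y')^{t(m-1)/m}>(1-1/r)^t.\qedhere
\]
\end{proof}

We prove the other direction by contradiction. For the rest of this section, put
\[
m=t-1,\qquad\rho=1/r,\qquad\alpha=1-(1-\rho)^t.
\]
A \emph{counterexample} is an $r$-coloring with $m(m+\frac12)\le r\le m(m+1)$ in
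which $\Delta_t(G_c)<\alpha$ for every $c$. Suppose that there is a sequence of
counterexamples with $t\to\infty$. Asymptotic notation refers to this sequence and
is uniform over the colors.

We have $\alpha\sim1/m$, $\rho\sim\alpha^2$ and $r\alpha=m+\frac12+o(1)$. Define
$\zeta$ by $m\alpha=1-\zeta\alpha$. From~\eqref{eq:expand} with $0\le i\le m/2$,
we get $\zeta\sim(i+1/12)/m$. Since $\alpha^2-\rho=\rho(r\alpha^2-1)$, it follows
that
\begin{equation}\label{eq:zeta}
m^{-2}\le\zeta\le\tfrac12+o(1),\qquad
\alpha^2-\rho=\bigl(\tfrac12-\zeta+o(1)\bigr)\alpha^3.
\end{equation}

Let $d_c^*=d_c^*(V)$ be the maximum degree of $G_c$. The number
$\eps_c=(d_c^*-\rho)_+/(\alpha-\rho)\in[0,1)$ places $G_c$ on a scale from a random
graph to a clique. Set
\[
B=\{c:\eps_c>2/5\},\qquad\kappa=h\alpha,\qquad F=\sum_{c\notin B}\eps_c,
\]
where $h$ is the size of $B$.

\begin{lemma}\label{lm:cost}
Every color satisfies $p_c\le\rho+O(\alpha^3)$, and every $c\notin B$ satisfies
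$p_c\le\rho-(\frac35-o(1))\alpha^2\eps_c$. Moreover, $h\ge1$ and
\[
\tfrac35F\le\sum_c\eps_c(1-\eps_c)\le\bigl(\tfrac12+o(1)\bigr)\kappa.
\]
\end{lemma}
\begin{proof}
We claim that
\begin{equation}\label{eq:cost}
p_c\le\rho+\eps_c(\alpha^2-\rho)-\eps_c(1-\eps_c)(\alpha-\rho)^2.
\end{equation}
This is clear if $d_c^*\le\rho$. Otherwise, apply~\eqref{eq:step} with $U=V$ and
$b=1-\alpha$, so that $\psi_t(1)=\rho$. Its right side is $d^2$ plus a convex
function of $d$. At $d=\alpha$, it equals $\alpha^2$. At $d=\rho$, it equals
$\max\{\rho,\alpha^2-\alpha\rho+\rho^2\}$, which is $\rho$ by~\eqref{eq:zeta}.
Interpolating gives~\eqref{eq:cost}, and hence the two bounds on $p_c$.

Let $Q=\sum_c\eps_c(1-\eps_c)$, so $Q\ge\frac35F$. Summing~\eqref{eq:cost} gives
$Q\le(\frac12+o(1))\alpha(h+F)$, and thus $Q\le(\frac12+o(1))\kappa$. If $h=0$,
then every $\eps_c$ is zero, so every point has degree exactly $\rho$ in every
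color. But then the neighborhood of $t$ independent random points has expected
measure $\alpha$, a contradiction.
\end{proof}

For $c\in B$, choose $j=\lfloor\sqrt t\rfloor$ points one at a time, each enlarging
the neighborhood in $G_c$ as much as possible. Let the core $S_c$ be their
neighborhood. The increments are non-increasing and the first is $d_c^*$, so
$d_c^*(U_c)\le(\alpha-d_c^*)/j$. Lemma~\ref{lm:cost} gives
$\sum_{c\in B}(\alpha-d_c^*)=O(\kappa\alpha)$. Therefore
\begin{equation}\label{eq:cores}
\sum_{c\in B}(\alpha-s_c)=O(\kappa\alpha),\qquad
\sum_{c\in B}d_c^*(U_c)=o(\kappa\alpha).
\end{equation}
Put $z_c=s_c/\alpha$ for $c\in B$ and $z_c=\eps_c$ for $c\notin B$. Then
$\eps_c\le z_c\le1$, and $c\in B$ if and only if $z_c>2/5$.

Apply Lemma~\ref{lm:greedy} to $U_c$ with $t-j$ points, $b=1-\alpha$ and
$\lambda=0$. By~\eqref{eq:psi}, we get $e_c(U_c)\le(1+o(1))\alpha(\alpha-s_c)$.
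Together with~\eqref{eq:cores}, this yields
\begin{equation}\label{eq:big}
\sum_{c\in B}(s_c^2+O_c)\le\alpha^2\Bigl(h-\sum_{c\in B}z_c(1-z_c)+o(\kappa)\Bigr).
\end{equation}

The next lemma uses the exact position of the threshold: $m$ sets of measure
$\alpha$ narrowly fail to cover $V$.

\begin{lemma}\label{lm:low}
Let $\ell$ be a positive integer. If $B'\subseteq B$ has size $h'\le\ell m$, then
\[
\sum_{c\notin B'}z_c\ge h'\alpha-(\ell-1)-o(\kappa).
\]
\end{lemma}
\begin{proof}
For $c\in B'$, put $x_c(v)=d_c(v,S_c)/s_c$ and $\theta_c(v)=1-(1-x_c(v))^t$.
Choosing $t$ independent random points of $S_c$ shows that
$\int\theta_c\le\alpha$. So there is a point $v$ with
\[
\sum_{c\in B'}\theta_c(v)\le h'\alpha\le\ell(1-\zeta\alpha).
\]
At most $\ell-1$ colors have $\theta_c(v)>1-\zeta\alpha$. For the others,
$tx_c(v)\le-\ln(1-\theta_c(v))=O(\theta_c(v)\ln t)$, because $\zeta\ge m^{-2}$.
Thus $\sum_{c\in B'}x_c(v)\le\ell-1+o(\kappa)$.

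Now $d_c(v)\le\alpha x_c(v)+d_c^*(U_c)$ for $c\in B'$, and
$d_c(v)\le\rho+\alpha z_c$ for $c\notin B'$. By~\eqref{eq:cores},
\[
1=\sum_cd_c(v)\le(\ell-1+o(\kappa))\alpha+1-h'\rho+\alpha\sum_{c\notin B'}z_c.
\]
The result follows since $\rho\sim\alpha^2$.
\end{proof}

Let
\[
K=\kappa\bigl(\tfrac12-\zeta\bigr)-(\kappa-1)^2/\kappa.
\]
In units of $\alpha^2$, this measures how much density the colors in $B$ can gain
over random graphs once their overlaps are deducted.

\begin{lemma}\label{lm:kappa}
We have $h>m$, $1\le\kappa\le4$, $\int k_v^{3/2}=O(1)$ and $\frac35F\le K+o(1)$.
\end{lemma}
\begin{proof}
If $h\le m$, then Lemma~\ref{lm:low} gives $F\ge(1-o(1))\kappa$, contrary to
Lemma~\ref{lm:cost}. So $h\ge m+1$, and $\kappa\ge1$ by~\eqref{eq:zeta}.

Let $J=\int\varphi(k_v)\ge0$. In the identity $\sum_c(p_c-\rho)=0$, bound the
colors in $B$ by Lemma~\ref{lm:overlap} and~\eqref{eq:big}, and the others by
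Lemma~\ref{lm:cost}. Dividing by $\alpha^2$ gives
\[
J^2/\kappa^2+\tfrac35F\le\bigl(\tfrac12-\zeta+o(1)\bigr)\kappa.
\]
By~\eqref{eq:cores}, we have $\int k_v=(1-O(\alpha))\kappa$. Jensen's inequality
then gives $J^2/\kappa^2\ge(\kappa-1)^2/\kappa-o(\kappa)$. Hence
$(1-1/\kappa)^2\le\frac12+o(1)$, so $\kappa\le4$. The displayed inequality now
shows that $J=O(1)$ and $\frac35F\le K+o(1)$.
\end{proof}

We next show that the colors outside $B$ cannot make up for low degrees on a small
set by having high degrees elsewhere. We consider sets $D\subseteq V$ of two kinds.
\begin{itemize}
\item $D$ is \emph{spread} if it occupies a proportion $O(\alpha)$ of every cell.
In this case, put $\Pi=0$.
\item $D$ is \emph{small} if $|D|\le\alpha$. In this case, put $\Pi=|D|/(8\alpha)$.
\end{itemize}

\begin{lemma}\label{lm:sample}
If $D$ is spread or small, and $X=V\setminus D$, then
\[
\sum_{c\notin B}\bigl(e_c(X,V)-\rho|X|\bigr)\le\alpha^2\bigl(\Pi-F/2+o(1)\bigr).
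\]
\end{lemma}
\begin{proof}
Fix $c\notin B$, omit the subscript, and write $d=d^*(V)$. We first prove that, for
any set $D$ of measure $O(\alpha)$,
\begin{equation}\label{eq:crude}
e(X,V)-\rho|X|\le-\bigl(\tfrac12-o(1)\bigr)\alpha^2\eps+O(\alpha^4).
\end{equation}
If $d\le\rho$, this holds with no error term. If $d>\alpha^{3/2}$, it follows from
Lemma~\ref{lm:cost}, because $\rho|D|=o(\alpha^2\eps)$. So assume that
$\rho<d\le\alpha^{3/2}$.

Let $Y\subset X$ have measure $|X|/m$. Select a point of maximum degree, and let
$W$ be its neighborhood. Then select independently one random point of $Y$ and
$m-1$ random points of $X\setminus Y$. Put
\[
x(v)=\frac{d(v,X)}{|X|},\qquad w(v)=\frac{d(v,Y)}{|Y|},\qquad
\bar x=\int x=\frac{e(X,V)}{|X|}.
\]
The probabilities that $v$ is adjacent to the $m$ random points have average
$x(v)$, and one of them is $w(v)$. The second derivative of $s\mapsto\ln(1-s)$ is
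at most $-1$. Hence $v$ is adjacent to none of these points with probability at
most $(1-x)^m\exp(-(w-x)^2/2)$. It follows that
\[
(1-\rho)^{m+1}\le\int_{V\setminus W}(1-x)^m-\Lambda,\quad\text{where}\quad
\Lambda=\int_{V\setminus W}(1-x)^m\bigl(1-e^{-(w-x)^2/2}\bigr)\ge0.
\]
With $m'=m(1-\rho)^{m-1}\sim m$, Taylor's theorem gives
\[
(1-x)^m\le(1-\rho)^m-m'(x-\rho)+\tfrac12m^2(x-\rho)^2.
\]
Moreover, $x\le x^*:=d/|X|$, and $x^*-\rho=(1+o(1))(d-\rho)+O(\alpha^3)$. In
particular, $m'\int_W(x-\rho)\le md(x^*-\rho)=o(d-\rho)+o(\alpha^3)$. Combining
these estimates, we obtain
\begin{equation}\label{eq:sample}
m'(\bar x-\rho)\le-(1-o(1))(d-\rho)+\frac{m^2}2\int(x-\rho)^2-\Lambda+o(\alpha^3).
\end{equation}
Since $x^2\le x^*x$, we have
$\int(x-\rho)^2\le(x^*-2\rho)(\bar x-\rho)+\rho(x^*-\rho)$. Here
$m^2|x^*-2\rho|=o(m)$ and $m^2\rho\sim1$. Substituting in~\eqref{eq:sample} and
discarding $\Lambda$ proves~\eqref{eq:crude}.

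Call $c\notin B$ \emph{typical} if $\rho-p_c\le\alpha^{15/4}$ and
$e_c(D)\le\alpha^{15/4}$. By Lemmas~\ref{lm:cost} and~\ref{lm:kappa}, the numbers
$\rho-p_c$ with $c\notin B$ are non-negative and sum to $O(\alpha^2)$. Also,
$\sum_ce_c(D)=|D|^2=O(\alpha^2)$. So only $o(r)$ colors outside $B$ are not
typical, and their error terms in~\eqref{eq:crude} sum to $o(\alpha^2)$.

It remains to replace the error term by $(\Pi+o(1))\alpha^4$ for a typical color
with $d>\rho$. Such a color has $d-\rho=O(\alpha^{11/4})$ by Lemma~\ref{lm:cost}.
In view of~\eqref{eq:sample}, it suffices to choose $Y$ so that
\begin{equation}\label{eq:goal}
\frac{m^2}2\int(x-\rho)^2-\Lambda\le(\Pi+o(1))\alpha^3.
\end{equation}

Let $g(v)=d-d(v)\ge0$, and let $Z$ be a set of measure $\alpha$ on which $g$ takes
its largest values. Applying~\eqref{eq:crude} with $Z$ in place of $D$ gives
\[
\int_Zg\le\alpha(d-\rho)+(\rho-p)+O(\alpha^4)=O(\alpha^{15/4}).
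\]
So $g=O(\alpha^{11/4})$ outside $Z$, and
$\int g^2\le d\int_Zg+O(\alpha^{11/2})=o(\alpha^5)$. Put $y(v)=d(v,D)$. Then
$|X|(x-\rho)=-y-g+O(\alpha^{11/4})$ and $\int y^2\le d^2|D|=O(\alpha^5)$.
Consequently,
\[
\int(x-\rho)^2=\int y^2+o(\alpha^5).
\]
If $D$ is spread, then $y=O(\alpha d)=O(\alpha^3)$, and~\eqref{eq:goal} follows.

Suppose that $D$ is small. Choose $Y$ and a number $y_0\in[0,d]$ so that
$y\ge y_0$ on $Y$ and $y\le y_0$ on $X\setminus Y$. Let
$I=e(Y,D)=\int_Yy=O(\alpha^3)$. We have $y^2\le(d+y_0)y-dy_0$ on $Y$,
$y^2\le y_0y$ on $X\setminus Y$, and $y^2\le dy$ on $D$. As $\int y\le d\alpha$ and
$|Y|\sim\alpha$, this gives
\[
\int y^2\le dI+y_0d(\alpha-|Y|)+d\,e(D)=dI+o(\alpha^5).
\]
Thus $m^2\int(x-\rho)^2\le I+o(\alpha^3)$.

On the other hand, $w=O(\alpha)$, $x=O(\alpha^2)$, $|W|=O(\alpha^2)$ and
$\int_Dw=I/|Y|$. Using $(w-x)^2\ge\alpha(w-x)-\alpha^2/4$, we get
\[
2\Lambda\ge\int_{D\setminus W}(w-x)^2-o(\alpha^3)\ge I-\alpha^2|D|/4-o(\alpha^3).
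\]
The terms involving $I$ cancel, and~\eqref{eq:goal} follows.
\end{proof}

Let $\sigma(v)=\sum_{c\in A_v}z_c$. Our estimates combine into a single inequality.

\begin{lemma}\label{lm:master}
If $D$ is spread or small, then
\[
\frac1\alpha\int_D(\sigma-\kappa)-\Pi+\sum_{c\in B}z_c(1-z_c)+\frac F2\le K+o(1).
\]
\end{lemma}
\begin{proof}
Let $X=V\setminus D$. H\"older's inequality and Lemma~\ref{lm:kappa} give
$\int_Dk_v=o(1)$. By Jensen's inequality,
$\int_X\varphi(k_v)\ge\varphi(\kappa)-o(1)$. Also,
$\sum_{c\in B}s_c|S_c\cap D|=\alpha\int_D\sigma$ and
$h\rho|D|=\alpha\kappa|D|+o(\alpha^2)$. Lemma~\ref{lm:overlap}, \eqref{eq:zeta}
and~\eqref{eq:big} therefore yield
\[
\alpha^{-2}\sum_{c\in B}\bigl(e_c(X,V)-\rho|X|\bigr)\le
K-\sum_{c\in B}z_c(1-z_c)-\frac1\alpha\int_D(\sigma-\kappa)+o(1).
\]
Now apply Lemma~\ref{lm:sample} and use $\sum_c(e_c(X,V)-\rho|X|)=0$.
\end{proof}

We can now rule out the sequence of counterexamples.

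\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $r=1$ is trivial. By Theorem~\ref{thm:two}, Corollary~\ref{cor:pach} and
Lemma~\ref{lm:construction}, it suffices to derive a contradiction from the
sequence above. Passing to a subsequence, assume that $\kappa\to\kappa_0\in[1,4]$,
and let $\ell=\lfloor\kappa_0\rfloor$.

Suppose first that $\kappa_0>\ell$, and let $D_0=\{v:k_v\ge\ell+1\}$. Since
$\int_{D_0}k_v\ge\kappa_0-\ell-o(1)$, H\"older's inequality shows that $|D_0|$ is
bounded away from zero. For a constant $C$, form a spread set $D$ of measure
$C\alpha$ by taking the same proportion of each cell of $D_0$.
By~\eqref{eq:cores}, the non-negative function $k_v-\sigma(v)$ has integral
$O(\alpha)$. Hence $\alpha^{-1}\int_D(\sigma-\kappa)\ge C(\ell+1-\kappa_0)-o(1)$.
For large $C$, this contradicts Lemma~\ref{lm:master}, as $K\le2$.

So $\kappa_0=\ell$, and
\begin{equation}\label{eq:K}
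K=\frac12-\frac{(\ell-1)(\ell-2)}{2\ell}-\ell\zeta+o(1)\le\frac12-\ell\zeta+o(1).
\end{equation}
If $h\le\ell m$, then Lemma~\ref{lm:low} gives $F\ge1-o(1)$, contrary to
Lemma~\ref{lm:kappa}. Hence $h>\ell m$. Number the colors so that
$z_1\ge\dots\ge z_r$, and put
\[
z=z_{\ell m+1}>\tfrac25,\qquad E=\sum_{c\le\ell m}(1-z_c),\qquad\beta=(z-E)_+.
\]
Lemma~\ref{lm:low} gives $\sum_{c>\ell m}z_c\ge1-o(1)$, so
\begin{equation}\label{eq:first}
\sum_{c\in B}z_c(1-z_c)+F/2\ge zE+\min\{\tfrac12,1-z\}-o(1).
\end{equation}

We claim that some small set $D$ satisfies
\begin{equation}\label{eq:second}
\frac1\alpha\int_D(\sigma-\ell)-\frac{|D|}{8\alpha}\ge\beta(\beta-\tfrac18)-\ell\zeta.
\end{equation}
If $\beta\le\max\{\frac18,\ell\zeta\}$, take $D=\emptyset$. Otherwise, let $k'_v$
count the cores among $S_1,\dots,S_{\ell m+1}$ that contain $v$. Then
$\int k'_v=\alpha(\ell m+\beta)=\ell+\alpha(\beta-\ell\zeta)$. We can therefore
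choose $D\subseteq\{v:k'_v>\ell\}$ with
$\int_D(k'_v-\ell)=\alpha(\beta-\ell\zeta)$. In particular,
$|D|\le\alpha(\beta-\ell\zeta)\le\alpha$. Since
$\sum_{c\le\ell m+1}(1-z_c)=1-\beta$, every $v\in D$ satisfies
\[
\sigma(v)-\ell\ge k'_v-\ell-(1-\beta)\ge\beta(k'_v-\ell).
\]
The left side of~\eqref{eq:second} is thus at least
$(\beta-\ell\zeta)(\beta-\frac18)$, which proves the claim.

Substituting~\eqref{eq:K}, \eqref{eq:first} and~\eqref{eq:second} in
Lemma~\ref{lm:master}, and using $E\ge z-\beta$, we find that
\[
\min\{\tfrac12,1-z\}+z^2+\beta^2-(z+\tfrac18)\beta\le\tfrac12+o(1).
\]
However, as $z>2/5$,
\[
z^2+\beta^2-(z+\tfrac18)\beta\ge z^2-\tfrac14(z+\tfrac18)^2\ge\tfrac59z^2,
\]
and $\min\{\frac12,1-z\}+\frac59z^2\ge\frac{11}{20}$. This is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:plane}}\label{sec:plane}
In this section, $q\ge49$, $r=q^2+q+1$, $t=q+2$ and $\alpha=(q+1)/r$. We use
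\[
\alpha<\tfrac1{49},\qquad q\alpha=1-\tfrac1r,\qquad
\alpha^2(1-\alpha)=\frac{(r-1)^2}{r^3},\qquad
\frac1r\le\alpha^2\le\frac{2r-1}{r^2}.
\]
Suppose that some $r$-coloring has $\Delta_t(G_c)<\alpha$ for every $c$. Let $B$ be
the set of colors with $\Delta_2(G_c)>\alpha-4\alpha^2$.

\begin{lemma}\label{lm:light}
If $c\notin B$, then $p_c<\alpha^2(1-\alpha)$.
\end{lemma}
\begin{proof}
Take $b=1-\alpha$. We have
$t\alpha(1-\alpha)^{3/2}\ge(1+2\alpha-\alpha^2)(1-\frac32\alpha)>1$, so
\[
\psi_t(1)\le\frac1t\ln\frac1{1-\alpha}\le\frac\alpha{t\sqrt{1-\alpha}}
<\alpha^2(1-\alpha).
\]
With $\tau=\alpha-4\alpha^2$, it follows that
$(t-1)(\tau+\psi_t(1))\le(1+2\alpha)(1-3\alpha)\le b$. The second assertion of
Lemma~\ref{lm:greedy} gives $p_c\le\psi_t(1)$.
\end{proof}

For $c\in B$, let the core $S_c$ be a largest neighborhood of at most two points in
$G_c$. Put $a_c=\alpha-s_c\in(0,4\alpha^2)$ and $y_{cc'}=y_{cc'}(V)$, and let
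\[
T_c=\sum_{c'\in B\setminus\{c\}}y_{cc'}^2,\qquad
Q_c=\bigl((\sqrt{T_c}-\alpha^{3/2})_+\bigr)^2.
\]
Give a pair $(u,v)$ the weight $\omega(u,v)=1$ if $\mu(u,v)\le1$, and
$\omega(u,v)=1-\mu(u,v)/\sqrt{k_uk_v}$ otherwise. Consider the pairs in $S_c^2$
whose color is not $c$. Let $L_c$ be their measure, and let $R_c$ be the integral
of $\omega$ over them. Then $p_c=s_c^2+O_c-L_c$. Each pair is counted for at least
$\mu-1$ colors, so~\eqref{eq:y} gives
\begin{equation}\label{eq:loss}
\sum_{c\in B}(L_c-R_c)\ge\sum_{c\in B}T_c.
\end{equation}

\begin{lemma}\label{lm:fisher}
We have $\sum_{c\in B}(T_c+3\alpha^2a_c-Q_c)\ge h\alpha^3-(2r-1)/r^2$.
\end{lemma}
\begin{proof}
Let $\kappa=h\alpha$. If $\kappa\le1$, the left side is non-negative and the right
side is at most zero. Assume that $\kappa>1$, and put
$\theta=\varphi(\kappa)/(h(h-1))$. Since $(\kappa-1)/(h-1)\le\alpha$,
\[
(h-1)\theta^2\le\alpha^3,\qquad
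2\theta\varphi'(\kappa)=\frac{(\kappa-1)(3\kappa-1)}{h(h-1)}\le3\alpha^2.
\]
By the triangle inequality, $\sum_{c'\ne c}(y_{cc'}-\theta)^2\ge Q_c$ for each
$c\in B$. By~\eqref{eq:y} and convexity,
$\sum_{c\ne c'}y_{cc'}\ge\varphi(\kappa)-\varphi'(\kappa)\sum_ca_c$. Writing
$y^2=(y-\theta)^2+2\theta y-\theta^2$, we obtain
\[
\sum_{c\in B}(T_c+3\alpha^2a_c-Q_c)\ge\theta\varphi(\kappa)
=h\alpha^3-\alpha^2(2-\alpha)+\frac{\alpha(1-\alpha)^2}{h-1}.
\]
The last term is smallest when $h=r$. In that case, the last two terms sum to
$q/r-r\alpha^3=-(2r-1)/r^2$.
\end{proof}

\begin{lemma}\label{lm:heavy}
If $c\in B$, then $s_c^2+O_c<\alpha^2-3\alpha^2a_c+R_c+Q_c$.
\end{lemma}
\begin{proof}
We omit the subscript $c$. Apply Lemma~\ref{lm:greedy} to $U$ with $q$ points,
$b=1-\Delta_t(G)$ and $\lambda=2s-3\alpha^2$. Put $a'=|U|-b<a$. By~\eqref{eq:psi},
the first term of the maximum is at most
$a'/(q(1-\alpha))\le\frac32\alpha a'\le\lambda a'$. So
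$e(U)+\lambda d^*(U)<a(a+\lambda)$. With $x=e(S,U)/s\le d^*(U)\le a$, this gives
\[
s^2+O<\alpha^2-3\alpha^2a+3\alpha^2x.
\]
It remains to prove that $R+Q\ge3\alpha^2x$. If
$\sqrt T\ge\alpha^{3/2}+\frac72\alpha^2$, then $Q>12\alpha^4>3\alpha^2x$. We may
therefore assume that $\sqrt T\le\frac3{14}\alpha$.

We claim that all $u,v,w\in S$ satisfy
\begin{equation}\label{eq:triangle}
\omega(u,w)+\omega(v,w)\ge\frac14-\frac{\mu(u,v)-1}{2\sqrt{k_uk_v}}.
\end{equation}
This is clear if $\mu(u,w)=1$ or $\mu(v,w)=1$. Otherwise, $k_u,k_v\ge2$. Let
$\xi_v$ be the indicator vector of $A_v$, scaled to unit length. The left side
of~\eqref{eq:triangle} is then
\[
\tfrac12\|\xi_u-\xi_w\|^2+\tfrac12\|\xi_v-\xi_w\|^2\ge\tfrac14\|\xi_u-\xi_v\|^2
=\frac12-\frac{\mu(u,v)}{2\sqrt{k_uk_v}},
\]
and the claim follows.

For $u\in S$, let $R(u)=\int_{S\setminus N(u)}\omega(u,w)\,dw$, so that
$R=\int_SR(u)\,du$. The choice of $S$ implies that $|N(\{u,v\})|\le s$. Hence the
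points of $S$ adjacent to neither $u$ nor $v$ have measure at least $d(u,U)$. Since
$\omega\ge0$, \eqref{eq:triangle} gives
\[
R(u)+R(v)\ge d(u,U)\Bigl(\frac14-\frac{\mu(u,v)-1}{2\sqrt{k_uk_v}}\Bigr).
\]
For fixed $u\in S$, the Cauchy--Schwarz inequality yields
\[
\int_S\frac{\mu(u,v)-1}{\sqrt{k_uk_v}}\,dv
=k_u^{-1/2}\sum_{c'\in A_u\setminus\{c\}}y_{cc'}\le\sqrt T.
\]
Integrating over $(u,v)\in S^2$, we get $2sR\ge sx(s/4-\sqrt T/2)$. Finally,
$s>\frac{45}{49}\alpha$, so
\[
R\ge\frac x4\Bigl(\frac{45}{98}-\frac3{14}\Bigr)\alpha=\frac3{49}\alpha x
\ge3\alpha^2x.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Lemmas~\ref{lm:light} and~\ref{lm:heavy}, together with~\eqref{eq:loss}, give
\[
1=\sum_cp_c<r\alpha^2(1-\alpha)+h\alpha^3-\sum_{c\in B}(T_c+3\alpha^2a_c-Q_c).
\]
By Lemma~\ref{lm:fisher}, the right side is at most $(r-1)^2/r^2+(2r-1)/r^2=1$, a
contradiction. So $f(r,q+2)\ge\alpha$. If a projective plane of order $q$ exists,
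then $f(r,t)\le\gamma(r)\le\alpha$ for all $t$. The values for $t\le q+1$ are given
by Corollary~\ref{cor:pach}.
\end{proof}

\section{Proof of Theorem~\ref{thm:limit}}\label{sec:limit}
Fix $r$ and write $\gamma=\gamma(r)$. Call $r$ \emph{balanced} if all loads in
every optimal covering equal $\gamma$.

\begin{lemma}\label{lm:polytope}
If $r$ is balanced, then there is $C\ge1$ such that, for every $\eps\ge0$, a
covering with all loads at most $\gamma+\eps$ has all loads at least
$\gamma-C\eps$.
\end{lemma}
\begin{proof}
We may assume that $\eps\le1$. Fix an intersecting family of nonempty subsets of
$[r]$. Consider the polytope of pairs $(w,\eps)$ in which $0\le\eps\le1$ and $w$ is
a distribution on this family with all loads at most $\gamma+\eps$. The required
inequalities are linear. They hold at the vertices with $\eps=0$ because $r$ is
balanced, and at the other vertices if $C$ is large. As there are finitely many
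families, one value of $C$ serves for all.
\end{proof}

Given an $r$-coloring and $j\ge0$, put
\[
\eta=\eta_j=\sum_c\bigl(\Delta_{j+1}(G_c)-\Delta_j(G_c)\bigr).
\]
Take $B=[r]$, and let $S_c$ be a largest neighborhood of at most $j$ points in
$G_c$. Then $\sum_cd_c^*(U_c)\le\eta$. For $A\subseteq[r]$, let $V_A=\{v:A_v=A\}$
and $x_A=|V_A|$. Every point is joined to at most $\eta$ of $V_A$ by colors outside
$A$. Hence the pairs in $V_A\times V_{A'}$ whose color is not in $A\cap A'$ have
measure at most
\begin{equation}\label{eq:types}
\eta(x_A+x_{A'}).
\end{equation}
In particular, $A\cap A'\ne\emptyset$ whenever $x_A,x_{A'}>2\eta$. Moving the mass
of every set $A$ with $x_A\le2\eta$ to $[r]$ thus produces a covering $w_j$. Its
load at $c$ lies between $s_c$ and $s_c+2^{r+1}\eta$.

\begin{lemma}\label{lm:few}
Let $r$ be balanced and $M=(C+1)2^{r+1}$. If $\Delta_j(G_c)\le\gamma$ for every
$c$, then $\Delta_{2^r}(G_c)\ge\gamma-2^{r+2}M\eta_j$ for every $c$.
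\end{lemma}
\begin{proof}
Fix $c$. Lemma~\ref{lm:polytope}, applied to $w_j$, gives $s_c\ge\gamma-M\eta$. For
$A\ni c$, choose $A'$ with $A\cap A'=\{c\}$ and $x_{A'}$ as large as possible. We
claim that $x_A\le M(\eta+x_{A'})$.

This is clear if $A=\{c\}$ or $x_A\le2\eta$. Otherwise, modify $w_j$ in two steps.
First move to $[r]$ the mass of every set that meets $A$ in exactly $\{c\}$. Then
move mass $x_A$ from $A$ to $A\setminus\{c\}$. The result is again a covering. The
load of $c$ has fallen by $x_A$, and no load has risen by more than $2^rx_{A'}$. By
Lemma~\ref{lm:polytope},
\[
\gamma+2^{r+1}\eta-x_A\ge\gamma-C(2^{r+1}\eta+2^rx_{A'}),
\]
which proves the claim.

If $x_{A'}\le\eta$, then $x_A\le2M\eta$. Otherwise, $x_A\le2Mx_{A'}$, and
by~\eqref{eq:types} some point of $V_{A'}$ is joined in color $c$ to all but
$(2M+1)\eta$ of $V_A$. Taking at most one point for each $A$, we obtain a
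neighborhood that misses at most $2^r\cdot3M\eta$ of $S_c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
In any coloring, some $j<t$ has $\eta_j\le r/t$. The covering $w_j$ then shows that
$\max_c\Delta_t(G_c)\ge\gamma-2^{r+1}r/t$. Hence $f(r,t)\to\gamma$.

Suppose that $r$ is balanced, that $t>2^r$, and that some coloring has
$\Delta_t(G_c)<\gamma$ for every $c$. Put
$\Theta=\sum_c(\gamma-\Delta_{2^r}(G_c))>0$. By Lemma~\ref{lm:few}, we have
$\eta_j\ge\Theta/(r2^{r+2}M)$ for all $j<t$. But $\sum_{j=2^r}^{t-1}\eta_j<\Theta$,
so $t<2^r+r2^{r+2}M$. Thus $f(r,t)=\gamma$ for all larger $t$.

Suppose instead that, in some optimal covering, color $r$ has load
$\gamma'<\gamma$. Given $t$, choose $0<\eps<(\gamma-\gamma')/t$. Take the coloring
associated with this covering, and recolor each edge with color $r$ independently
with probability $\eps$. Up to $o(1)$, any $t$ vertices dominate a proportion at
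most $\gamma'+t\eps$ in color $r$, and at most $(1-\eps^t)\gamma$ in any other
color. Hence $f(r,t)<\gamma$.
\end{proof}

\section{Concluding remarks}
Our argument gives no explicit bound on the exceptional pairs in
Theorem~\ref{thm:main}, and we believe that there are none. The first cases to
decide are $t=3$ with $r=5$ or $r=6$. For $r=4$ and $t=3$, the coloring of
Lemma~\ref{lm:construction} with $m=2$, $x'=0.05$ and $y'=0.45$ gives
$f(4,3)\le0.57375$. This is below both $1-(3/4)^3$ and $\gamma(4)=3/5$. So $f(r,t)$
is not always the smaller of the random bound and the covering bound.

We also expect Theorem~\ref{thm:plane} to hold for every $q$. The case $q=1$ is the
theorem of Baber and Talbot~\cite{BT}, and we leave the cases $2\le q\le48$ open.
An explicit formula for all $r$ and $t$ seems out of reach. Indeed,
$\gamma(q^2+q+1)=(q+1)/(q^2+q+1)$ holds only if a projective plane of order $q$
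exists~\cite{Fur}, so by Theorem~\ref{thm:limit} such a formula would decide for
which orders planes exist.

Finally, we know of no $r\ge3$ that is not balanced. If there is none, then two is
the only number of colors for which $f(r,t)$ never reaches its limit.

\end{document}
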